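# Global conservative solutions for general systems of variational wave equations in one space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Zheng constructed global conservative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$ for finite-energy data. We extend their theorem to systems with any number of unknowns and any number of wave speeds of constant multiplicity. The unknown may take values in a manifold, and the coefficients need only be $C^1$. Under a structural condition that includes Lax's alternative "genuinely nonlinear or linearly degenerate", every finite-energy datum has a global conservative solution. Without that condition, a dense $G_\delta$ set of data has global solutions that are continuous in the energy norm and conserve energy at every time.

## 1. Introduction

Let $\mathcal N\subset\mathbb R^K$ be a smooth connected submanifold without boundary that is closed as a subset, for example $\mathbb R^K$ or a compact manifold. Let $g,b,h$ be $C^1$ fields of bilinear forms on $\mathcal N$, with $g,h$ symmetric, and put
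$$L(u,v,q)=\tfrac12 g_u(v,v)+b_u(v,q)-\tfrac12h_u(q,q).$$
We study the Euler–Lagrange system for $u:\mathbb R^2\to\mathcal N$,
$$\partial_tL_v+\partial_xL_q-L_u=0,\qquad v=u_t,\quad q=u_x. \tag{1}$$
A *weak solution* is a continuous $H^1_{\rm loc}$ map satisfying (1) in distributions on the preimage of each chart. For background on this class see [1, 6].

### Earlier results

For the scalar equation $u_{tt}-c(cu_x)_x=0$, with $c$ smooth, bounded and uniformly positive, Bressan and Zheng [5] proved global existence of conservative solutions. Holden and Raynaud [10] constructed a semigroup with measure data. Bressan, Chen and Zhang [4] proved uniqueness, and Bressan and Chen [2, 3] proved generic regularity and Lipschitz stability. The general scalar equation, also with $x$-dependent coefficients, was treated by Hu [11] (existence) and by Cai, Chen, Du and Shen [6] (uniqueness).

For quasilinear systems, the large-data results I know concern particular liquid crystal models. Zhang and Zheng treated a two-angle system with equal speeds [16] and with unequal speeds [17], away from the poles of the spherical coordinates. Chen, Zhang and Zheng [8] treated the equal-speed system on all of $\mathbb S^2$; see [7] and its references for uniqueness and stability. I know of no such theorem for general systems. The method of [5] takes the two families of characteristics as coordinates, which does not reduce a system with more families to a semilinear one.

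### New results

The characteristic speeds are the roots of $\det(\lambda^2g-\lambda(b+b^T)-h)=0$. We assume:

**(A1)** For some $\kappa$, we have $\kappa^{-1}|v|^2\le g(v,v),\,h(v,v)\le\kappa|v|^2$ and $|b(v,q)|\le\kappa|v||q|$.

**(A2)** The number $m$ of distinct speeds does not depend on $u$.

As shown in Section 2, the speeds are then real, nonzero $C^1$ functions $\lambda_1<\dots<\lambda_m$. Let
$$\mathcal P_i(u)=\ker\big(\lambda_i^2g-\lambda_i(b+b^T)-h\big),\qquad \mathcal Z_i=\{u:\ d\lambda_i(u)=0\text{ on }\mathcal P_i(u)\}.$$
There is a unique decomposition $(u_t,u_x)=\sum_i(-\lambda_iq_i,q_i)$ with $q_i\in\mathcal P_i(u)$, and the energy density splits as
$$H=\tfrac12g(u_t,u_t)+\tfrac12h(u_x,u_x)=\sum_iH_i,\qquad H_i=\tfrac12(\lambda_i^2g+h)(q_i,q_i).$$
Our structural condition is:

**(S)** For each $i$, either $\mathcal Z_i=\mathcal N$, or $d\lambda_i=0$ at every point of $\mathcal Z_i$.

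Let $\mathcal D$ be the set of data $(u_0,u_1)$ with $u_0\in H^1_{\rm loc}(\mathbb R;\mathcal N)$, $u_1\in T_{u_0}\mathcal N$ a.e., and $u_0',u_1\in L^2(\mathbb R)$. It is complete for the distance induced by $|u_0(0)|+\|u_0'\|_2+\|u_1\|_2$. Write $\mathcal E_0$ for the initial energy.

**Theorem 1.** *Assume (A1) and (A2). For every datum in $\mathcal D$ there are a map $u:\mathbb R^2\to\mathcal N$ and weakly continuous families of positive measures $\mu_1^t,\dots,\mu_m^t$ on $\mathbb R$ with the following properties.*

*(a) The map $u$ is Hölder continuous with exponent $1/2$, and $\|u(t)-u(t')\|_{L^2}\le C|t-t'|$. For $1\le\gamma<2$, we have $u_t,u_x\in L^\infty(\mathbb R;L^2)\cap C(\mathbb R;L^\gamma_{\rm loc})$. At $t=0$, $(u,u_t)=(u_0,u_1)$.*

*(b) For every $t$, $\mu_i^t=H_i\,dx+\mu_i^{t,s}$, where $\mu_i^{t,s}$ is singular and $\mu_i^{0,s}=0$. Energy is conserved:*
$$\sum_i\mu_i^t(\mathbb R)=\mathcal E_0,\qquad \sum_i\big(\partial_t\mu_i+\partial_x(\lambda_i(u)\mu_i)\big)=0.$$

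*(c) For a.e. $t$, $\mu_i^{t,s}$ is concentrated on $\{x:u(t,x)\in\mathcal Z_i\}$. If $\mathcal Z_i=\mathcal N$, it vanishes for all $t$.*

*(d) In distributions,*
$$\partial_tL_v+\partial_xL_q-L_u=-\sum_i\frac{d\lambda_i(u)}{\lambda_i(u)}\,\mu_i^{t,s}\,dt. \tag{2}$$

*(e) If (S) holds, the right side of (2) vanishes, so $u$ is a global conservative weak solution of (1). Moreover each $\mu_i$ satisfies the balance law (7) below, with the same source as for smooth solutions of (1).*

**Theorem 2.** *Assume only (A1) and (A2). For all data in a dense $G_\delta$ subset of $\mathcal D$, the map $u$ constructed in Theorem 1 has $\mu_i^{t,s}=0$ for all $i$ and all $t$. It is a weak solution of (1), it satisfies $u_t,u_x\in C(\mathbb R;L^2)$, and $\int H\,dx=\mathcal E_0$ at every time.*

Condition (S) holds in the following cases.

* **One pair of speeds:** $b=0$ and $h=c(u)^2g$, for any $\mathcal N$, $g$, $c$ satisfying (A1). Here $\mathcal P_i=T_u\mathcal N$. For $\mathcal N=\mathbb R$ we obtain Theorems 1 and 3 of [5] and its energy inequality, now for $c\in C^1$. For $\mathcal N=\mathbb S^2$ we obtain the existence theorem of [8].
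* **Lax's alternative:** each field is genuinely nonlinear ($\mathcal Z_i=\emptyset$) or linearly degenerate ($\mathcal Z_i=\mathcal N$). An example with any number $N$ of unknowns is
$$u^k_{tt}-\big(c_k(u)^2u^k_x\big)_x=-\sum_{l=1}^Nc_l\,\partial_kc_l\,(u^l_x)^2,\qquad k=1,\dots,N,$$
where $c_1<\dots<c_N$ are bounded and uniformly positive, and each $\partial_kc_k$ vanishes nowhere or everywhere.

I do not prove uniqueness for systems. Crossing speeds, which occur at the poles of the three-constant Oseen–Frank system, are excluded by (A2).

### Method

We add one auxiliary density for each speed, generalizing the system that Grunert and Reigstad [9] introduced for the scalar equation. An interaction estimate of the type used in [4, 5] shows that the enlarged system has global smooth solutions.

The main difficulty is compactness. With three or more families, oscillations in two of them can resonate and create oscillations in a third [12]. We use Lagrangian variables in the spirit of [10], and show that the size $\rho_i$ of the oscillations in family $i$ satisfies an integrated form of
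$$\partial_t\rho_i+\partial_x(\lambda_i\rho_i)\lesssim\sum_{j<k}\rho_j\rho_k .$$
A transversality estimate in $L^1$, as in Tartar's work on semilinear systems [15], then gives $\rho_i=0$.

## 2. The regularized system

### Hamiltonian form

Put $p=L_v=gv+bq$ and $U=(p,q)$. Then $H=p\cdot v-L=\frac12U^TM(u)U$ is a bounded, uniformly positive quadratic form on $T^*\mathcal N\oplus T\mathcal N$. In a chart, let $\Gamma(p,q)=(q,p)$ and $A=-\Gamma M$. System (1) becomes
$$u_t=H_p,\qquad u_x=q,\qquad U_t+(AU)_x=-(H_u,0).$$
The operator $A$ is intrinsically defined, invertible and self-adjoint with respect to $M$. Also $AU=\lambda U$ if and only if $v=-\lambda q$ and $(\lambda^2g-\lambda(b+b^T)-h)q=0$. This gives the decomposition stated in Section 1. By (A2) the multiplicities are constant, so the eigenvalues $\lambda_i$ and eigenprojections $\Pi_i$ are $C^1$.

Identify $T_u^*\mathcal N\oplus T_u\mathcal N$ with a subspace of $\mathbb R^{2K}$. Let $\iota(u)$ be the positive operator on it with $|\iota U|^2=H$. Set
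$$U_i=\Pi_iU=(p_i,q_i),\qquad R_i=\iota U_i\in\mathbb R^{2K},\qquad\theta_i=d\lambda_i/\lambda_i .$$
Thus $|R_i|^2=H_i$, and
$$u_t+\lambda_ju_x=\sum_{k\ne j}(\lambda_j-\lambda_k)q_k. \tag{3}$$

### Smoothing the coefficients

Take a smooth $\tilde M$ close to $M$ in the Whitney $C^1$ topology. The spectrum of $-\Gamma\tilde M$ consists of $m$ clusters. Let $\tilde\Pi_i$ be their spectral projections and $\tilde\lambda_i$ their mean eigenvalues. The form $-\Gamma\sum_i\tilde\lambda_i\tilde\Pi_i$ is smooth and symmetric, and satisfies (A2). It depends smoothly on $\tilde M$, and the construction returns $M$ when applied to $M$.

We can therefore fix smooth Hamiltonians $H^\nu\to H$ in $C^1_{\rm loc}$ that satisfy (A2) and are bounded and positive uniformly in $\nu$. Fix an integer $\Lambda$ larger than all their speeds in absolute value. We usually omit the index $\nu$.

### The system and its structure

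For $H=H^\nu$, consider
$$\begin{gathered}u_t=H_p,\qquad u_x=q,\qquad U_t+(AU)_x=-\Big(H_u+\sum_js_j\theta_j,\ 0\Big),\\ \partial_t\sigma_j+\partial_x(\lambda_j\sigma_j)=0,\qquad s_j=|\lambda_j|\sigma_j^2 .\end{gathered}\tag{4}$$
This is an Euler–Lagrange system with an added covector force, so it is independent of the chart. Put $e_i=|R_i|^2+s_i$ and $e=\sum_ie_i$. Define $f_{ij}(u)$, in the range of $\iota\Pi_i$, by requiring $2f_{ij}\cdot R_i=\lambda_i\theta_j(q_i)$ for all $U$. Note that $f_{ii}(u)=0$ exactly when $u\in\mathcal Z_i$. Set
$$\alpha_i=\lambda_i\sum_{j\ne i}\theta_i(q_j),\qquad \beta_i=-\sum_{j\ne i}\lambda_j\theta_i(q_j),\qquad\omega_i=\sum_{j\ne i}f_{ij}e_j .$$
By (3), $\alpha_i+\beta_i=(\partial_t+\lambda_i\partial_x)\log|\lambda_i|$.

**Lemma 3.** *Smooth solutions of (4) satisfy*
$$\partial_x\lambda_i=\alpha_i+2f_{ii}\cdot R_i, \tag{5}$$
$$\partial_tR_i+\partial_x(\lambda_iR_i)=f_{ii}e_i+\big(\tfrac12(\alpha_i+\beta_i)+S_i\big)R_i+\omega_i+\zeta_i, \tag{6}$$
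$$\partial_te_i+\partial_x(\lambda_ie_i)=Q_i:=\beta_ie_i+2(\omega_i+\zeta_i)\cdot R_i, \tag{7}$$
*and $\sum_iQ_i=0$. Here $S_i=\sum_{j\ne i}S_{ij}(u)[R_j]$ is a skew-symmetric matrix, linear in the $R_j$, and*
$$\zeta_i=\sum_{j<k,\ j,k\ne i}B_{ijk}(u)[R_j,R_k]$$
*with $B_{ijk}$ bilinear. All coefficients are smooth in $u$ and converge locally uniformly as $\nu\to\infty$.*

*Proof.* Equation (5) follows from $u_x=\sum q_j$. For the others, work in a chart.

Differentiate $(M+\lambda_j\Gamma)U_j=0$ along a local eigenvector field and multiply by $U_j^T$. This gives $\frac12U_j^TM_uU_j=|R_j|^2\theta_j$. The force in (4) is therefore
$$F:=H_u+\sum_js_j\theta_j=\sum_je_j\theta_j+\sum_{j<k}U_j^TM_uU_k. \tag{8}$$
Since $\lambda_iR_i=\iota\Pi_iAU$,
$$\partial_tR_i+\partial_x(\lambda_iR_i)=-\iota\Pi_i(F,0)+\sum_jd(\iota\Pi_i)[u_t+\lambda_ju_x]\,U_j .$$
From $MU_i=-\lambda_i\Gamma U_i$ we get $-\iota\Pi_i(\theta_j,0)=f_{ij}$. By (3) and (8), all remaining terms are bilinear in two different families. This proves (6) with some matrix $\mathsf L_i$, linear in $(R_j)_{j\ne i}$, in place of $S_i$.

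Next, (4) gives
$$\partial_ts_i+\partial_x(\lambda_is_i)=s_i\theta_i(u_t)=s_i(\beta_i-2f_{ii}\cdot R_i).$$
Multiply the equation for $R_i$ by $2R_i$, subtract $|R_i|^2\partial_x\lambda_i$, and add the equation for $s_i$. The result is
$$\partial_te_i+\partial_x(\lambda_ie_i)=Q_i+2R_i\cdot\mathsf L_iR_i .$$
On the other hand, directly from (4),
$$\partial_tH=\partial_x\big(\tfrac12(MU)^T\Gamma MU\big)-\sum_js_j\theta_j(u_t)=-\partial_x\sum_j\lambda_j|R_j|^2-\sum_js_j\theta_j(u_t).$$
Hence $\sum_i(\partial_te_i+\partial_x(\lambda_ie_i))=0$. The definitions give $\sum_i(\beta_ie_i+2\omega_i\cdot R_i)=0$, so
$$\sum_i\big(R_i\cdot\mathsf L_iR_i+\zeta_i\cdot R_i\big)=0 .$$
This is a polynomial identity in $U$, because the value of a local smooth solution at one point is arbitrary. Its part of degree two in $R_i$ is $R_i\cdot\mathsf L_iR_i$, which must vanish. This proves (7) and $\sum Q_i=0$.

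Let $\mathsf P$ be the orthogonal projection of $\mathbb R^{2K}$ onto the range of $\iota\Pi_i$. We may take $\mathsf L_i=\mathsf L_i\mathsf P$. Then $\mathsf P\mathsf L_i$ is skew, so $S_i=\mathsf L_i-\mathsf L_i^T(I-\mathsf P)$ is skew and $S_iR_i=\mathsf L_iR_i$.

Extend the multilinear coefficients to $\mathbb R^{2K}$ by such projections, and patch them with a fixed partition of unity on $\mathcal N$. They are continuous expressions in $M$ and its first derivatives, which gives the last assertion. ∎

## 3. Global smooth solutions

A *regular solution* is a smooth $x$-periodic solution of (4), for some $H^\nu$, with $\sigma_j(0,\cdot)\equiv\varepsilon>0$ for all $j$.

Such solutions exist locally in time. In a chart, drop the constraint $u_x=q$ and replace $u_x$ by $q$ in the lower-order terms. The resulting system for $(u,U,\sigma)$ is symmetrized by $\operatorname{diag}(I,M,I)$. The constraint propagates because $q-u_x$ solves a homogeneous linear ODE in $t$. The classical theory [13, Ch. 2] and finite propagation speed then give a smooth solution, which continues as long as $(u,U,\sigma)$ stays bounded in $C^1$.

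We treat $t\ge0$, since the substitution $(t,p)\mapsto(-t,-p)$ gives a system of the same type.

Define characteristics by $\partial_ty_i=\lambda_i(u(t,y_i))$ and $y_i(0,X)=X$. Write $\varphi\circ y_i$ for $\varphi(t,y_i(t,X))$, and put
$$V_i=(J_i,P_i,E_i)=\partial_Xy_i\cdot(1,R_i,e_i)\circ y_i .$$
Dropping the index $i$, equations (5)–(7) become
$$\partial_tV=\big(\mathcal A+\mathsf N(\omega)+\mathsf N(\zeta)\big)V, \tag{9}$$
with coefficients evaluated along the characteristic, where
$$\mathcal AV=\Big(\alpha J+2f_{ii}\cdot P,\ \ f_{ii}E+\big(\tfrac{\alpha+\beta}2+S\big)P,\ \ \beta E\Big),\qquad\mathsf N(\omega)V=(0,\ J\omega,\ 2\omega\cdot P).$$
The matrices $\mathsf N(\omega)$ commute with one another. The quadratic form $\mathfrak q(V)=JE-|P|^2$ and its polarization satisfy, for all vectors $V$,
$$2\mathfrak q(V,\mathcal AV)=(\alpha+\beta)\mathfrak q(V),\qquad\mathfrak q(V,\mathsf N(\omega)V)=0. \tag{10}$$

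For $r\in\mathbb N$, let $T=r/\Lambda$ and
$$\Delta=\{t\ge0,\ |x|\le r-\Lambda t\},\qquad\mathcal T=\{0\le t\le T,\ |x|\le3r-\Lambda t\}.$$
Characteristics starting in $[-r,r]$ stay in $\mathcal T$ until time $T$. A characteristic through a point of $\Delta$ lies in $\Delta$ at all earlier times.

Constants $C$ may depend on $r$ and on an upper bound for
$$|u(0,0)|+\int_{-3r}^{3r}e(0,x)\,dx, \tag{11}$$
but not on $\nu$, $\varepsilon$ or the period.

**Lemma 4.** *Regular solutions are global. They satisfy $\|u\|_{C^{1/2}(\mathcal T)}\le C$, and $\int e\,dx\le C$ on each time slice of $\mathcal T$. For $j\ne i$, $|X|\le r$ and $t,t'\in[0,T]$,*
$$\iint_{\mathcal T}e_ie_j\,dx\,dt\le C,\qquad\int_0^Te_j\circ y_i\,dt\le C, \tag{12}$$
$$|V_i(t,X)|\le C(1+e(0,X)),\qquad\|V_i(t)-V_i(t')\|_{L^1(-r,r)}\le C|t-t'|^{1/2}. \tag{13}$$
*The right sides of (5)–(7) are bounded in $L^1(\mathcal T)$ by $C$.*

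*Proof.* We first work on the interval of existence. Integrate the conservation law for $e$ over $\mathcal T$. This bounds the energy on each slice, and also the outgoing flux of each $e_j$ through the sides. The resulting $L^\infty_tL^2_x$ bounds on $u_t,u_x$ give the Hölder bound. Thus $u$ stays in a fixed compact subset of $\mathcal N$. There all coefficients are bounded, and $|\lambda_i|$ and $|\lambda_i-\lambda_j|$ are at least $1/C$.

Let $\mathcal I=\sum_{i<j}e_ie_j$. By (7), $|Q_i|\le C(e\mathcal I)^{1/2}$. For $i<j$, with integrals taken over a slice of $\mathcal T$,
$$\frac d{dt}\iint_{x<x'}e_j(t,x)e_i(t,x')\,dx\,dx'\le-\int(\lambda_j-\lambda_i)e_ie_j\,dx+C\int(|Q_i|+|Q_j|)\,dx .$$
Summing and integrating in time gives $\iint\mathcal I\le C+C(\iint\mathcal I)^{1/2}$. This proves the first bound in (12).

The right sides of (5)–(7) are at most $C(1+e+(e\mathcal I)^{1/2})$. Their integrals over the part of $\mathcal T$ between times $t$ and $t'$ are therefore at most $C|t-t'|^{1/2}$. This gives the $L^1$ bound and, after the change of variables $x=y_i(t,X)$, the second bound in (13).

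Integrating the equation for $e_j$ over the part of $\mathcal T$ to the left of $y_i(\cdot,X)$ gives the second bound in (12). The matrix in (9) has norm at most $C(1+\sum_{j\neq i}e_j\circ y_i)$, so Gronwall's inequality gives the first bound in (13).

Finally, $J_i\,\sigma_i\circ y_i=\varepsilon$, so $J_iE_i\ge|\lambda_i|\varepsilon^2$. Hence
$$e_i\circ y_i=\frac{E_i^2}{J_iE_i}\le C\varepsilon^{-2}(1+e(0,X))^2 .$$
Taking $r$ large and using periodicity, we see that $u,R_i,\sigma_i$ are bounded on bounded time intervals. Now differentiate (6) and the equation for $\sigma_i$ in $x$. Since $u_x$ is bounded, $\partial_xR_i$ and $\partial_x\sigma_i$ solve a linear system with diagonal principal part and bounded coefficients and sources. They too stay bounded, so the solution is global. ∎

## 4. Weak limits

Call a sequence of regular solutions *admissible* if $\nu_n\to\infty$, $\varepsilon_n\to0$, $u^n(0,\cdot)$ converges locally uniformly, and $e^n(0,\cdot)\le w$ for some $w\in L^1_{\rm loc}$. The initial derivatives may oscillate. Fix such a sequence. We pass to subsequences freely, diagonalizing in $r$.

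### 4.1. The defects

By Lemma 4 and the Arzelà–Ascoli and Dunford–Pettis theorems, we may assume that:

* $u^n\to u$ and $y_i^n\to y_i$ locally uniformly;
* $V_i^n(t)\rightharpoonup V_i(t)$ weakly in $L^1_{\rm loc}$ for every $t$, and $V_i\in C([0,\infty);L^1_{\rm loc})$.

Then $\partial_ty_i=\lambda_i(u\circ y_i)$ and $\partial_Xy_i=J_i$. Also $V_i$ takes values in the closed convex cone $\{J,E\ge0,\ \mathfrak q\ge0\}$. In particular $P_i=0$ where $J_i=0$. For every $t$,
$$e_i^n(t)\,dx\rightharpoonup\mu_i^t:=y_i(t)_\#(E_i\,dX),$$
and $R_i^n(t)\rightharpoonup R_i(t)$ in $L^2_{\rm loc}$, where $R_i\,dx=y_i(t)_\#(P_i\,dX)$.

The map $y_i(t,\cdot)$ is nondecreasing, onto and locally absolutely continuous. It pushes $J_i\,dX$ to $dx$, maps $\{J_i=0\}$ to a null set, and is injective on $\{J_i>0\}$ up to a null set. Write $\mu_i^t=\bar e_i\,dx+\mu_i^{t,s}$ for the Lebesgue decomposition. It follows that
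$$P_i=J_i\,R_i\circ y_i,\qquad E_i=J_i\,\bar e_i\circ y_i\ \text{ on }\{J_i>0\},\qquad\mu_i^{t,s}=y_i(t)_\#(1_{\{J_i=0\}}E_i\,dX). \tag{14}$$
Here and below, $J_i\,\varphi\circ y_i$ means $0$ where $J_i=0$. Define
$$\rho_i=(\bar e_i-|R_i|^2)^{1/2}\in L^2_{\rm loc},\qquad G=\sum_{j<k}\rho_j\rho_k\in L^1_{\rm loc}.$$
By (14),
$$\sqrt{\mathfrak q(V_i)}=J_i\,\rho_i\circ y_i. \tag{15}$$

We will also use the following fact. If $\varphi^n\rightharpoonup\varphi$ in $L^\gamma_{\rm loc}(dt\,dx)$ for some $\gamma>1$, then
$$J_i^n\,\varphi^n\circ y_i^n\rightharpoonup J_i\,\varphi\circ y_i\quad\text{weakly in }L^1_{\rm loc}(dt\,dX). \tag{16}$$
Indeed, on a set $B\subset[0,T]\times[-r,r]$ the $L^1$ norm of the left side is at most $\|\varphi^n\|_{L^\gamma(\mathcal T)}(\iint_BJ_i^n)^{1-1/\gamma}$. By (13) the sequence is equi-integrable. Its integrals over rectangles converge to those of the right side, by a change of variables and the uniform convergence of $y_i^n$.

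### 4.2. The resonant term

By (12), $\zeta_i^n$ is bounded in $L^2_{\rm loc}$. Since $(|R_i||R_j||R_k|)^{4/3}\le\mathcal I$ for distinct indices, $\zeta_i^n\cdot R_i^n$ is bounded in $L^{4/3}_{\rm loc}$. Bars denote their weak limits.

**Lemma 5.** *Almost everywhere in $\mathcal T$,* $\ \big|\overline{\zeta_i\cdot R_i}-\bar\zeta_i\cdot R_i\big|\le C\rho_iG$. *On any bounded set where $\rho_i=0$, we have $R_i^n\to R_i$ in measure.*

*Proof.* Let $\mathbb E$ denote integration against the Young measure of $(R_1^n,\dots,R_m^n)$, with variables $\xi_1,\dots,\xi_m$. Then $\mathbb E\xi_i=R_i$, and $\mathbb E|\xi_i|^2\le\bar e_i$ by lower semicontinuity. So $\xi_i'=\xi_i-R_i$ satisfies $\mathbb E|\xi_i'|^2\le\rho_i^2$. This proves the second assertion.

Let $\phi\in C_c^\infty(\mathbb R^{2K})$. The vector fields $(\phi(R_i^n),\lambda_i^n\phi(R_i^n))$ are bounded. By (5) and (6), their divergences are bounded in $L^1_{\rm loc}$, hence precompact in $H^{-1}_{\rm loc}$ by Murat's lemma. The speeds converge locally uniformly. The div–curl lemma (see [14] for both lemmas) gives, for $\phi,\psi\in C_c^\infty$,
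$$(\lambda_j-\lambda_i)\big(\mathbb E[\phi(\xi_i)\psi(\xi_j)]-\mathbb E\phi(\xi_i)\,\mathbb E\psi(\xi_j)\big)=0 .$$
Thus the $\xi_i$ are pairwise independent at almost every point.

The double and triple products under consideration are equi-integrable, so the Young measure represents their limits. By pairwise independence,
$$\overline{\zeta_i\cdot R_i}-\bar\zeta_i\cdot R_i=\sum\mathbb E\big[\xi_i'\cdot B_{ijk}[\xi_j,\xi_k]\big]=\sum\mathbb E\big[\xi_i'\cdot B_{ijk}[\xi_j',\xi_k']\big].$$
Each term is bounded by $C(\mathbb E|\xi_i'|^2)^{1/2}(\mathbb E|\xi_j'|^2|\xi_k'|^2)^{1/2}\le C\rho_i\rho_j\rho_k$, again by pairwise independence. ∎

### 4.3. The nonresonant terms

Fix $i$ and drop it from the notation. Let $\Phi^n(t,X)$ solve
$$\partial_t\Phi^n=(\mathcal A^n+\mathsf N(\omega^n))\Phi^n,\qquad\Phi^n(0,X)=I.$$
By (12), $\Phi^n$ and its inverse are bounded by $C$ on $[0,T]\times[-r,r]$.

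**Lemma 6.** *Along a subsequence, $\Phi^n\to\Phi=e^{\mathsf N(\Omega)}\Psi$ almost everywhere. Here $\Omega$ is bounded and, for each $X$,*
$$\partial_t\Psi=e^{-\mathsf N(\Omega)}\mathcal Ae^{\mathsf N(\Omega)}\Psi,\qquad\Psi(0,X)=I.$$
*The matrix $\mathcal A$ has the form given after (9), with $f_{ii}=f_{ii}(u\circ y)$ and with $\alpha,\beta,S$ bounded in $L^2(0,T)$ uniformly in $X$. For every vector $V$,*
$$\mathfrak q(\Phi V)=\ell\,\mathfrak q(V),\qquad\ell(t,X)=\frac{\lambda_i(u\circ y)}{\lambda_i(u(0,X))}\in[1/C,C]. \tag{17}$$

*Proof.* For $j\ne i$, consider
$$a_j^n(t,X)=\int_0^t\big[(\lambda_j^n-\lambda_i^n)(R_j^n,e_j^n)\big]\circ y^n\,dt'.$$
These functions are bounded by (12). Integrate (6) and (7) for family $j$ over the region between $y^n(\cdot,X_1)$ and $y^n(\cdot,X_2)$, up to time $t$. This bounds $|a_j^n(t,X_2)-a_j^n(t,X_1)|$ by the integrals of $|R_j^n|+e_j^n$ over the top and bottom of the region, plus the $L^1$ norm of the sources in it. Summing over a partition, Lemma 4 shows that $a_j^n(t,\cdot)$ has total variation at most $C$ on $[-r,r]$.

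By Helly's theorem, we may assume that $a_j^n(t,X)$ converges for all $X$ and all rational $t$. The factor $\lambda_j^n-\lambda_i^n$ converges uniformly and stays away from zero. Using (12), we conclude that for every $X$:

* $R_j^n\circ y^n$ converges weakly in $L^2(0,T)$;
* the positive measures $e_j^n\circ y^n\,dt$ converge weakly on $[0,T]$.

Hence $\mathcal A^n(\cdot,X)\rightharpoonup\mathcal A(\cdot,X)$ in $L^2(0,T)$. Also $\Omega^n=\int_0^t\omega^n\circ y^n\,dt'$ converges boundedly to some $\Omega$, except at countably many $t$.

Since the matrices $\mathsf N(\cdot)$ commute, $\Psi^n=e^{-\mathsf N(\Omega^n)}\Phi^n$ solves the linear equation with coefficient $e^{-\mathsf N(\Omega^n)}\mathcal A^ne^{\mathsf N(\Omega^n)}$. This coefficient converges weakly in $L^2(0,T)$. So $\Psi^n(\cdot,X)$ is bounded in $H^1(0,T)$, and every uniform limit point solves the limit equation. That solution is unique, so $\Psi^n(\cdot,X)$ converges for every $X$.

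Identity (17) holds for $\Phi^n$ by (10) and the formula for $\alpha+\beta$. It passes to the limit. ∎

By Duhamel's formula,
$$(\Phi^n)^{-1}V^n=V^n(0)+\int_0^t(\Phi^n)^{-1}Z^n\,dt',\qquad Z^n=J^n\,(0,\zeta^n,2\zeta^n\cdot R^n)\circ y^n .$$
Weak convergence in $L^1$ is preserved under multiplication by a bounded, a.e. convergent sequence. So (16) and Lemma 6 give, almost everywhere,
$$V=\Phi Y,\qquad Y=V(0)+\int_0^t\Phi^{-1}Z\,dt',\qquad Z=J\,(0,\bar\zeta,2\,\overline{\zeta\cdot R})\circ y. \tag{18}$$
For a.e. $X$, the function $Y(\cdot,X)$ is absolutely continuous. By (14) and (17),
$$\partial_t\mathfrak q(Y)=2\ell^{-1}\mathfrak q(V,Z)=2\ell^{-1}J^2\big(\overline{\zeta\cdot R}-\bar\zeta\cdot R\big)\circ y .$$
Lemma 5 and (15) yield $|\partial_t\mathfrak q(Y)|\le C\sqrt{\mathfrak q(Y)}\,J\,G\circ y$. Integrate the resulting bound for $\partial_t\sqrt{\mathfrak q(Y)+\delta}$ and let $\delta\to0$. We obtain the key inequality
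$$(J_i\,\rho_i\circ y_i)(t,X)\le C\rho_i(0,X)+C\int_0^tJ_i\,G\circ y_i\,dt'\qquad\text{a.e.} \tag{19}$$

### 4.4. Oscillations are not created

**Proposition 7.** *There is $\eta_0>0$, depending only on $r$ and the bound for (11), with the following property. Suppose that for some $i$,*
$$\|\rho_i(0)\|_{L^1(-r,r)}\le\eta_0,\qquad\rho_j(0)=0\ \text{ on }[-r,r]\ \text{ for all }j\ne i.$$
*Then $\rho_j=0$ a.e. in $\Delta$ for all $j\ne i$. If $\rho_i(0)=0$ on $[-r,r]$, the same holds for $j=i$.*

*Proof.* The function $\mathcal G(\tau)=\iint_{\Delta\cap\{t\le\tau\}}G$ is continuous, and $\mathcal G(0)=0$. Fix $\tau\le T$. For $|X|\le r$, put
$$\hat\rho_j(X)=C\rho_j(0,X)+C\int_0^\tau J_j\,(1_\Delta G)\circ y_j\,dt .$$
Then $\|\hat\rho_j\|_1\le C\|\rho_j(0)\|_{L^1(-r,r)}+C\mathcal G(\tau)$. By (19), for a.e. $t\le\tau$,
$$1_\Delta\,\rho_j(t)\,dx\le y_j(t)_\#(\hat\rho_j\,dX).$$

Let $j<k$. Since $u$ is uniformly continuous on $\mathcal T$, for small $\eta$ we have $\partial_t(y_k(t,X')-y_j(t,X))\ge1/C$ whenever $|y_k(t,X')-y_j(t,X)|\le\eta$. Two such curves are therefore within distance $\eta$ for a total time at most $2C\eta$. Consequently
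$$\frac1{2\eta}\int_0^\tau\!\!\iint_{|x-x'|<\eta}(1_\Delta\rho_j)(t,x)\,(1_\Delta\rho_k)(t,x')\,dx\,dx'\,dt\le C\|\hat\rho_j\|_1\|\hat\rho_k\|_1 .$$
Let $\eta\to0$ and sum over $j<k$. In each pair at least one index differs from $i$, so
$$\mathcal G(\tau)\le C\big(\eta_0+\mathcal G(\tau)\big)\mathcal G(\tau).$$
If $C\eta_0\le\frac12$, then $\mathcal G\le2C\mathcal G^2$, and continuity forces $\mathcal G\equiv0$. The conclusion follows from (19). ∎

## 5. Proof of Theorem 1

A datum $\mathfrak d=(u_0,u_1)\in\mathcal D$ determines components $R_i^{\mathfrak d}\in L^2$. An *approximating sequence* for $\mathfrak d$ is a sequence of regular solutions with
$$\nu_n\to\infty,\qquad\varepsilon_n\to0,\qquad u^n(0)\to u_0\ \text{ locally uniformly},\qquad R_i^n(0)\to R_i^{\mathfrak d}\ \text{ in }L^2_{\rm loc}.$$
To construct one, mollify $u_0$ on $[-n,n]$, project onto $\mathcal N$, and close the curve to a smooth loop outside that interval. Approximate the initial momentum in $L^2(-n,n)$ by a smooth periodic covector field along the loop, and apply Lemma 4.

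A subsequence is admissible, and it has $\rho_i(0)=0$ for all $i$. Apply Section 4 to it in both time directions. By Proposition 7, $\rho_i=0$ a.e. Hence $R_i^n\to R_i$ locally in measure, and $\mathfrak q(V_i)=0$ a.e. The linear relations between $(u_t^n,u_x^n)$ and the $R_i^n$ pass to the limit, so the $R_i$ are the components of $(u_t,u_x)$.

**Proof of (b).** Since $V_i$ is continuous in $t$ with values in $L^1_{\rm loc}$, we have $\mathfrak q(V_i(t))=0$ for every $t$. By (15), $\bar e_i(t)=|R_i(t)|^2$ for every $t$. Since $J_i(0)=1$, we have $\mu_i^{0,s}=0$. The local conservation law passes to the limit. Regular solutions satisfy
$$\int_{|x|\le a-\Lambda|t|}e(0,x)\,dx\le\int_{|x|\le a}e(t,x)\,dx\le\int_{|x|\le a+\Lambda|t|}e(0,x)\,dx .$$
Letting $n\to\infty$ and then $a\to\infty$ gives $\sum_i\mu_i^t(\mathbb R)=\mathcal E_0$. Weak continuity of $\mu_i^t$ follows from the continuity of $y_i$ and $V_i$.

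**Proof of (a).** By (b), $u_t,u_x\in L^\infty(\mathbb R;L^2)$. This gives the Hölder and Lipschitz estimates. The map $t\mapsto R_i(t)$ is weakly continuous in $L^2$, and $R_i(0)=R_i^{\mathfrak d}$.

Put $\psi(\xi)=\sqrt{1+|\xi|^2}$, and let $0\le\chi\in C_c(\mathbb R)$. By (14),
$$\int\chi\,\psi(R_i(t))\,dx=\int\chi(y_i)\sqrt{J_i^2+|P_i|^2}\,dX,$$
which is continuous in $t$. Hence, as $t\to t_0$,
$$\int\chi\,\Big[\psi(R_i(t))-\psi(R_i(t_0))-\nabla\psi(R_i(t_0))\cdot\big(R_i(t)-R_i(t_0)\big)\Big]dx\to0 .$$
Since $\psi$ is strictly convex, $R_i(t)\to R_i(t_0)$ locally in measure. The $L^2$ bound upgrades this to $L^\gamma_{\rm loc}$ for $\gamma<2$.

**Proof of (c).** By (18), for a.e. $X$ the function $W=\Psi Y$ is absolutely continuous in $t$. For a.e. $t$,
$$W=e^{-\mathsf N(\Omega)}V,\qquad\partial_tW=e^{-\mathsf N(\Omega)}(\mathcal AV+Z).$$
The first two components of $W$ are $J$ and $P-J\Omega$. On the set of times where $J=0$, we have $P=0$ and $Z=0$. The second component of $W$ vanishes on this set, so its derivative vanishes a.e. on it. By the equation, that derivative equals $f_{ii}(u\circ y)E$. Thus $f_{ii}(u\circ y)E=0$ a.e. on $\{J=0\}$, and (14) gives the first assertion.

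If $\mathcal Z_i=\mathcal N$, then $f_{ii}\equiv0$. The first component of the equation reads $\partial_tJ=\alpha J$, with $J(0)=1$. So $J\ge1/C$ almost everywhere. By continuity in $L^1_{\rm loc}$ this holds at every time, and $\mu_i^{t,s}=0$.

**Proof of (d).** In a chart, $\partial_tp^n-\partial_xH_q^n=-F^n$, with $F^n$ given by (8). The mixed products in (8) converge in measure and are bounded in $L^2_{\rm loc}$, so they converge in $L^1_{\rm loc}$. Also
$$\theta_j^ne_j^n\,dx\,dt\rightharpoonup\theta_j(u)\big(|R_j|^2dx+\mu_j^{t,s}\big)dt .$$
Thus $F^n\rightharpoonup H_u+\sum_j\theta_j\mu_j^{t,s}dt$. Since $p=L_v$, $H_q=-L_q$ and $H_u=-L_u$, this is (2).

**Proof of (e).** By (c) and (S), $\theta_j(u)\mu_j^{t,s}=0$ for a.e. $t$. So $u$ solves (1).

It remains to pass to the limit in (7). The functions $k^n=|\theta_j^n|e_j^n$ converge weakly as measures to $k=|\theta_j||R_j|^2$. They dominate $|\theta_j^n||R_j^n|^2$, which tends to $k$ in measure. So $(k-k^n)^+\to0$ in $L^1_{\rm loc}$, and therefore $k^n\to k$ in $L^1_{\rm loc}$. In particular $|\theta_j^n|s_j^n\to0$ in measure.

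Apart from $2\zeta_i^n\cdot R_i^n$, the source $Q_i^n$ is a sum of terms $\pm\lambda_l^n\theta_j^n(q_l^n)e_j^n$ with $l\ne j$. Each converges in measure and is bounded by $C(k^n)^{1/2}(e_j^ne_l^n)^{1/2}$, which is equi-integrable by (12). The term $\zeta_i^n\cdot R_i^n$ converges in measure and is bounded in $L^{4/3}_{\rm loc}$. Hence $\partial_t\mu_i+\partial_x(\lambda_i\mu_i)=Q_i$, where $Q_i$ is evaluated with $e_j=|R_j|^2$. ∎

## 6. Proof of Theorem 2

The idea is that a small, rapid oscillation of the data in one family prevents concentration in that family.

For $1\le i\le m$ and $k\in\mathbb N$, let $\mathcal B_{i,k}$ be the set of data that have an approximating sequence, times $t_n\in[0,k]$ and measurable sets $O_n\subset[-k,k]$ such that
$$|O_n|\to0,\qquad\int_{O_n}e_i^n(t_n,x)\,dx\ge1/k. \tag{20}$$

Suppose $\mathfrak d$ lies in none of these sets. Then, for every approximating sequence and every $t\ge0$, the functions $e_i^n(t)$ are locally equi-integrable, so $\mu_i^{t,s}=0$. Negative times are handled by the corresponding sets for the reversed system. When all singular parts vanish, (2) reduces to (1), and $\sum_i\|R_i(t)\|_2^2=\mathcal E_0$ for all $t$. Together with weak continuity, this gives continuity of the $R_i$ in $L^2$, hence of $u_t$ and $u_x$.

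By Baire's theorem, it suffices to show that each $\mathcal B=\mathcal B_{i,k}$ is closed and has empty interior.

**Step 1: $\mathcal B$ is closed.** Given data $\mathfrak d_n\in\mathcal B$, choose for each $n$ one member of a sequence satisfying (20) for $\mathfrak d_n$. Choose it so that $\nu\ge n$, $\varepsilon\le1/n$, $|O|\le1/n$, and its initial values $(u,R)$ are within $1/n$ of those of $\mathfrak d_n$ in $C^0\times L^2$ on $[-n,n]$. This *diagonal sequence* satisfies (20). If $\mathfrak d_n\to\mathfrak d$, it is an approximating sequence for $\mathfrak d$. So $\mathcal B$ is closed.

**Step 2: oscillating data.** Suppose $\mathcal B$ contains a ball around $\mathfrak d=(u_0,u_1)$. Fix an integer $r>k(1+\Lambda)$. Choose a continuous field $\xi(x)\in\mathcal P_i(u_0(x))$ with $\frac12(\lambda_i^2g+h)(\xi,\xi)=1$. Let $z(x)$ be the component $R_i$ of $(v,q)=(-\lambda_i\xi,\xi)$; it is a unit vector.

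Let $\mathfrak P$ be the nearest-point projection onto $\mathcal N$, and let $\chi\in C_c^\infty$ equal $1$ on $[-r,r]$. For $0<a\le1$ and large $n$, put $\phi_n(x)=a\cos(nx)1_{[-r,r]}(x)$ and
$$\tilde u^n=u_0+\chi\int_{-\infty}^x\phi_n\xi\,dx',\qquad\mathfrak d_n=\Big(\mathfrak P(\tilde u^n),\ d\mathfrak P(\tilde u^n)\big[u_1-\lambda_i(u_0)\phi_n\xi\big]\Big).$$
Then $\tilde u^n\to u_0$ uniformly, and
$$R_j^{\mathfrak d_n}=R_j^{\mathfrak d}+\delta_{ij}\phi_nz+o(1)\quad\text{in }L^2 .$$
The distance from $\mathfrak d_n$ to $\mathfrak d$ is at most $Ca+o(1)$. So $\mathfrak d_n\in\mathcal B$ for small $a$ and large $n$.

The diagonal sequence of Step 1 has an admissible subsequence. For it, $\rho_j(0)=0$ when $j\ne i$, and $\rho_i(0)=a/\sqrt2$ on $[-r,r]$. The bound for (11) is uniform in $a\le1$. We may therefore fix $a$ so small that Proposition 7 applies. Then $R_j^n\to R_j$ in measure on $\Delta$ for $j\ne i$, and hence
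$$\zeta_i^n\to\bar\zeta_i\quad\text{in measure on }\Delta. \tag{21}$$

**Step 3: the concentrating characteristics.** Drop the index $i$, and assume $t_n\to t_*$. Let
$$D_n=\{X:y^n(t_n,X)\in O_n\}\subset[-r,r],\qquad\hat V^n=1_{D_n}(X)\,V^n .$$
The functions $\hat V^n$ satisfy (9) and (13). Along a subsequence, $\hat V^n(t)\rightharpoonup\hat V(t)$ in $L^1$ for every $t$, with $\hat V$ continuous in $L^1$, and $\hat V^n(t_n)\rightharpoonup\hat V(t_*)$. Since $\int\hat J^n(t_n)\,dX=|O_n|\to0$, we have $\hat J(t_*)=0$. As $\hat V$ lies in the cone, $\mathfrak q(\hat V(t_*))=0$.

Let $\chi^n(t,x)$ be the indicator of the union of the characteristics issuing from $D_n$, for $0\le t\le t_*$. For large $n$ it is supported in $\Delta$. By (21), Egorov's theorem and the $L^2$ and $L^{4/3}$ bounds of Section 4.2, along a subsequence
$$\chi^n\zeta^n\rightharpoonup\bar\chi\,\bar\zeta,\qquad\chi^nR^n\cdot\zeta^n\rightharpoonup\overline{\chi R}\cdot\bar\zeta ,$$
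where $\bar\chi$ and $\overline{\chi R}$ are the weak limits of $\chi^n$ and $\chi^nR^n$. By (16), for $t\le t_*$ we have $\hat J=J\,\bar\chi\circ y$ and $\hat P=J\,\overline{\chi R}\circ y$.

Thus (18) holds for $\hat V$ on $[0,t_*]$, with source $\hat Z=\mathsf N(\bar\zeta\circ y)\hat V$ (taken to be $0$ where $J=0$). By (10), $\mathfrak q(\hat V,\hat Z)=0$. Hence $\mathfrak q(\hat V(t))=\ell\,\mathfrak q(\hat V(0))$ for a.e. $t\le t_*$, and at $t=t_*$ by continuity. We conclude that $\mathfrak q(\hat V(0))=0$.

**Step 4: contradiction.** Let $c_0,c_1,c_2$ be the weak-$*$ limits of $1_{D_n}$, $1_{D_n}\cos nX$ and $1_{D_n}\cos^2nX$. Then
$$\hat V(0)=\big(c_0,\ \ c_0R^{\mathfrak d}+ac_1z,\ \ c_0|R^{\mathfrak d}|^2+2ac_1R^{\mathfrak d}\cdot z+a^2c_2\big),$$
so
$$0=\mathfrak q(\hat V(0))=a^2(c_0c_2-c_1^2).$$
For a.e. $X$, the numbers $c_0,c_1,c_2$ are the moments of a nonnegative measure on $[-1,1]$ dominated by the Young measure of $\cos nX$. Equality in the Cauchy–Schwarz inequality makes this measure a multiple of a Dirac mass. The dominating measure is the arcsine law, which has no atoms. So $c_0=0$, that is, $|D_n|\to0$. By (13),
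$$\int_{O_n}e_i^n(t_n,x)\,dx=\int_{D_n}E^n(t_n,X)\,dX\le C\int_{D_n}(1+w)\,dX\to0 .$$
This contradicts (20). ∎

## References

1. G. Alì, J. K. Hunter, Diffractive nonlinear geometrical optics for variational wave equations and the Einstein equations, *Comm. Pure Appl. Math.* 60 (2007).
2. A. Bressan, G. Chen, Generic regularity of conservative solutions to a nonlinear wave equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017).
3. A. Bressan, G. Chen, Lipschitz metrics for a class of nonlinear wave equations, *Arch. Ration. Mech. Anal.* 226 (2017).
4. A. Bressan, G. Chen, Q. Zhang, Unique conservative solutions to a variational wave equation, *Arch. Ration. Mech. Anal.* 217 (2015); arXiv:1411.2012.
5. A. Bressan, Y. Zheng, Conservative solutions to a nonlinear variational wave equation, *Comm. Math. Phys.* 266 (2006); arXiv:math/0502058.
6. H. Cai, G. Chen, Y. Du, Y. Shen, Uniqueness of conservative solutions to a one-dimensional general quasilinear wave equation through variational principle, arXiv:2007.14582.
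7. H. Cai, G. Chen, Y. Shen, Lipschitz optimal transport metric for a wave system modeling nematic liquid crystals, arXiv:2304.11535.
8. G. Chen, P. Zhang, Y. Zheng, Energy conservative solutions to a nonlinear wave system of nematic liquid crystals, *Commun. Pure Appl. Anal.* 12 (2013).
9. K. Grunert, A. Reigstad, A regularized system for the nonlinear variational wave equation, arXiv:2008.13003.
10. H. Holden, X. Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, *Arch. Ration. Mech. Anal.* 201 (2011); arXiv:0910.5247.
11. Y. Hu, Conservative solutions to a one-dimensional nonlinear variational wave equation, *J. Differential Equations* 259 (2015).
12. J.-L. Joly, G. Métivier, J. Rauch, Trilinear compensated compactness and nonlinear geometric optics, *Ann. of Math.* 142 (1995).
13. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
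14. L. Tartar, Compensated compactness and applications to partial differential equations, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV*, Pitman, 1979.
15. L. Tartar, Some existence theorems for semilinear hyperbolic systems in one space variable, MRC Technical Summary Report, University of Wisconsin, 1980.
16. P. Zhang, Y. Zheng, Conservative solutions to a system of variational wave equations of nematic liquid crystals, *Arch. Ration. Mech. Anal.* 195 (2010).
17. P. Zhang, Y. Zheng, Energy conservative solutions to a one-dimensional full variational wave system, *Comm. Pure Appl. Math.* 65 (2012).
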